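\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{VC-density equals dp-rank in VC-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Mon}{\mathcal{U}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Tr}{\mathcal{T}}

\begin{document}

\begin{abstract}
We prove that, in a VC-minimal theory, a formula with $n$ object variables has $O(|B|^n)$ types over a finite set $B$. Guingona proved this for $n\le 2$ and asked about the general case. We also show that the optimal exponent on a partial type is exactly its dp-rank. The main tool is an identity theorem for definable sections of finite covers.
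\end{abstract}

\maketitle

\section{Introduction}

In an NIP theory, the number of $\varphi$-types over a finite set grows at most polynomially in the size of the set. The degree of growth, called the VC-codensity of $\varphi$, behaves much like a dimension. Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko \cite{adhms, adhms2} bounded it in many theories, and their work suggests comparing it with another notion of dimension, the dp-rank (see also \cite{kou, g}).

\begin{ques}\label{Q_dp}
If a partial type $\pi(x)$ has dp-rank $\le d$, does every formula $\varphi(x;y)$ have VC-codensity $\le d$ on $\pi$?
\end{ques}

Adler's VC-minimal theories \cite{adl} are a natural place to test this. They are dp-minimal, and they include the strongly minimal, weakly o-minimal and C-minimal theories. Guingona \cite{g} singled out the following case.

\begin{ques}\label{Q_vcmin}
In a VC-minimal theory, does every formula $\varphi(x;y)$ have VC-codensity $\le |x|$?
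\end{ques}

The answer is known to be positive for weakly o-minimal and strongly minimal theories \cite{adhms, adhms2}, and for fully VC-minimal theories \cite{gl}. Basu and Patel \cite{bp} proved it for algebraically closed valued fields, using the topology of Berkovich spaces; on a variety, their exponent is its dimension. For an arbitrary VC-minimal theory, the best result we know of is Guingona's \cite{g}, which treats $|x|\le 2$. We answer Question \ref{Q_vcmin} in full.

\begin{thm}\label{Thm_Main}
If $T$ is VC-minimal and $\varphi(x;y)$ is any formula, then there is $K<\omega$ such that $|S_\varphi(B)|\le K|B|^{|x|}$ for all finite nonempty $B$.
\end{thm}

In particular, the bound holds in every C-minimal theory. We then answer Question \ref{Q_dp} for VC-minimal theories.

\begin{thm}\label{Thm_dp}
Let $T$ be VC-minimal and let $\pi(x)$ be a consistent partial type, in finitely many variables of the home sort, of dp-rank $d$. Then every formula $\varphi(x;y)$ has $O(|B|^d)$ types consistent with $\pi$ over finite nonempty sets $B$. For some formula, no smaller exponent works.
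\end{thm}

As in \cite{adhms, gl}, we trade one object variable at a time for one parameter from $B$. The obstacle, identified in \cite{g}, is that the balls making up a definable set are only algebraic over its parameters. We therefore work with finite covers throughout, and control them by an identity theorem for their sections (Theorem \ref{Thm_Identity}).

We do not settle Question \ref{Q_dp} for arbitrary theories. Section \ref{Sub_Conclusion} shows that the bound of Theorem \ref{Thm_Main} can fail in a dp-minimal theory, and says what remains open.

\section{VC-Codensity and Balls}

\subsection{VC-codensity}

Let $T$ be a complete one-sorted theory with infinite models and monster model $\Mon$. We work in $\Mon^\eq$, where $\acl$ and $\dcl$ are computed, and write $X$ for the home sort. A \emph{closed} set is a small algebraically closed set. A \emph{global} type is a complete type over $\Mon$. For a formula $\varphi(x;y)$, let $S_\varphi(B)$ be the set of $\varphi$-types over $B$, and put $\varphi(a;B)=\{b\in B:\ \models\varphi(a;b)\}$.

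\begin{defn}[VC-codensity, as in \cite{g}]\label{Defn_Den}
The formula $\varphi(x;y)$ has \emph{VC-codensity $\le\ell$ on $\pi(x)$} if, for some $K$ and all finite nonempty $B$, at most $K|B|^\ell$ members of $S_\varphi(B)$ are consistent with $\pi$. We omit $\pi$ when it is $x=x$.
\end{defn}

It is more usual to take the infimum of these $\ell$. Upper bounds in the sense of Definition \ref{Defn_Den} are stronger. VC-density is the same notion with the roles of $x$ and $y$ exchanged.

The \emph{dp-rank} of $\pi(x)$ is at least $d$ if there are formulas $\varphi_i(x;y_i)$ and tuples $b_{ij}$, for $i<d$ and $j<\omega$, such that for every $\eta\in\omega^d$ some realization of $\pi$ satisfies $\varphi_i(x;b_{ij})$ exactly when $j=\eta(i)$. Coding the $\varphi_i$ into one formula then gives $m^d$ types consistent with $\pi$ over $dm$ parameters. This proves the last sentence of Theorem \ref{Thm_dp}.

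\subsection{VC-minimality}

\begin{defn}[VC-minimality, \cite{adl}]
The theory $T$ is \emph{VC-minimal} if there is a set of formulas $\delta(x;y_\delta)$, with $|x|=1$, such that any two instances are nested or disjoint and every definable subset of $X$ is a boolean combination of instances.
\end{defn}

From now on $T$ is VC-minimal. Then $T$ has NIP \cite{adl}, and it remains VC-minimal when parameters are named. A \emph{ball} is a nonempty instance, or $X$ itself. We identify a ball with its canonical parameter, so an \emph{$A$-ball}, for $A$ closed, is a ball belonging to $A$. Write $u\sim v$ if $\acl(u)=\acl(v)$.

The \emph{complexity} of a definable subset of $X$ is the least number of balls of which it is a boolean combination. By compactness it is bounded in definable families. A set \emph{separates} two points, or two global types, if it contains exactly one of them.

A finite set $\Fr$ of balls with $X\in\Fr$ is a tree under inclusion. We name each edge by its smaller endpoint. The \emph{atom} of $v\in\Fr$ is $v$ minus its children. The atoms partition $X$, although some may be empty.

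The next two lemmas are a variant of the canonical decompositions of Flenner and Guingona \cite{fg}. We prove them in the form that we need.

\begin{lem}[Partitions of a ball]\label{Lem_Part}
Let $v$ be a ball.
\begin{enumerate}
\item If $v$ has a finite partition into proper subballs from a given family, then it has a coarsest such partition.
\item Every part $u$ of a finite partition of $v$ into balls satisfies $u\sim v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take such a partition $P$ with the fewest parts. A proper subball from the family that lies in no member of $P$ is a union of at least two members, and merging these would give fewer parts. So every other such partition refines $P$.

(2) Apply (1) to the family of all balls. The parts of the coarsest partition are algebraic over $v$. By induction on the number of parts, so are the parts of any finite partition. Conversely, the balls containing $u$ form a chain, and only finitely many lie between $u$ and $v$. Hence $v\in\dcl(u)$.
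\end{proof}

For a ball $w$, let $\nu_w(x)$ be the set of formulas saying, for each ball $u\not\sim w$, that $x\in u$ if $w\subseteq u$ and $x\notin u$ otherwise. A global $1$-type is determined by its balls, so every global completion of $\nu_w$ is $\acl(w)$-invariant. Only balls $u\sim w$ can separate two such completions.

\begin{lem}[Boundary balls]\label{Lem_Boundary}
Each $\nu_w$ is consistent. If a definable set $W\subseteq X$ separates $a$ from $a'$, then there is a ball $w$ separating $a$ from $a'$ such that $W$ separates two completions of $\nu_w$. This $w$ is algebraic over any parameters defining $W$.
\end{lem}

\begin{proof}
Let $\Fr$ be a finite tree of balls, let $v\in\Fr$ have nonempty atom, and let $w$ be $v$ or a child of $v$. We claim that $\nu_w$ is consistent with the atom of $v$.

Suppose finitely many conditions from $\nu_w$ contradict it. Let $v'$ be the smallest among $v$ and the balls in the positive conditions. Then $v'$ is covered by the children of $v$ and the balls in the negative conditions, none of which includes $v'$. The maximal ones among those meeting $v'$ partition $v'$. Either $w=v=v'$, or $w$ is one of the parts. By Lemma \ref{Lem_Part}, $v'$ and all the parts are $\sim w$, so none of them occurs in a condition. Thus $v'=v$ is covered by its children, a contradiction. This proves the claim, and $\Fr=\{X,w\}$ shows that $\nu_w$ is consistent.

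Now choose $\Fr$ so that $W$ is a union of atoms. Consider the path from the vertex whose atom contains $a$ to the vertex whose atom contains $a'$. Its edges $w_1,\dots,w_m$ all separate $a$ from $a'$. Suppose each $\nu_{w_i}$ decides the formula $x\in W$. At a vertex with nonempty atom, the claim shows that the adjacent $\nu_{w_i}$ decide it as the atom does. If $v$ has empty atom and $w$ is a child of $v$, then every ball between $w$ and $v$ is part of a finite partition of $v$, so $\nu_w=\nu_v$ by Lemma \ref{Lem_Part}. At such a vertex the two adjacent $\nu_{w_i}$ coincide. Following the path, we find that $W$ does not separate $a$ from $a'$. So some $w=w_i$ is as required.

If $w'$ is conjugate to $w$ over parameters defining $W$, then $W$ separates two completions of $\nu_{w'}$. So does some member of $\Fr$, whence $w'\in\acl(\Fr)$. The orbit of $w$ is therefore small, and so finite.
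\end{proof}

\subsection{Generic types}

Let $A$ be closed and $a\in X$. By Lemma \ref{Lem_Boundary}, $\tp(a/A)$ is determined by the $A$-balls containing $a$. We call its set of realizations a \emph{locus} and denote it by $[a]_A$. The generic types below are familiar from valued fields and from \cite{cs}.

\begin{lem}[Generic types]\label{Lem_Generic}
All base sets below are closed.
\begin{enumerate}
\item There is a global type $p_{a,A}$ whose balls are exactly those that include an $A$-ball containing $a$. It is $A$-invariant and extends $\tp(a/A)$.
\item If finitely many loci $[a_i]_{A_i}$ meet pairwise, then one of the types $p_{a_i,A_i}$ extends every $\tp(a_i/A_i)$. In particular the loci have a common point.
\item If a ball $w$ separates two points of $[a]_A$, then $\nu_w$ implies $\tp(a/A)$. In particular, two loci that are cut in this way by the same ball must meet.
\end{enumerate}
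\end{lem}

\begin{proof}
(1) Only consistency needs proof. If it fails, some $A$-ball $v\ni a$ is partitioned into finitely many balls, none of which includes an $A$-ball containing $a$. But the part containing $a$ is an $A$-ball, by Lemma \ref{Lem_Part}.

(2) Write $i\preceq j$ if every $A_j$-ball containing $a_j$ includes an $A_i$-ball containing $a_i$. This is a preorder. It is total because, for given $i$ and $j$, all the balls concerned contain a common point $c$ of the two loci. If $i\preceq j$, then an $A_j$-ball belongs to $p_{a_i,A_i}$ exactly when it contains $c$. So any least $i$ works.

(3) Since $w\notin A$, no $A$-ball is $\sim w$. An $A$-ball either includes $[a]_A$ or is disjoint from it, and it includes $[a]_A$ exactly when it includes $w$.
\end{proof}

We use three published results, each valid in any one-sorted NIP theory.
\begin{itemize}
\item If every $1$-type in the home sort over every closed set $A$ has an $A$-invariant global extension, then so does every type over every closed set \cite[Proposition 2.13]{hp}.
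\item A global type does not fork over $A$ if and only if it is fixed by the automorphisms that fix all Lascar strong types over $A$ \cite[Proposition 2.1]{hp}.
\item If no type over $A$ forks over $A$, then a formula forks over $A$ exactly when it divides over $A$ \cite[Theorem 1.2]{ck}.
\end{itemize}

\begin{lem}[Invariant types]\label{Lem_Inv}
Let $A$ be closed.
\begin{enumerate}
\item A formula that does not divide over $A$ belongs to an $A$-invariant global type.
\item Let $q(x,z)$ be a global type whose restriction to $x$ is $A$-invariant. If $q$ contains a formula over $A$ making $z$ algebraic over $x$, then $q$ is $A$-invariant (compare \cite[Lemma 2.12]{hp}).
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{Lem_Generic}(1) and the first result, every type over $A$ has an $A$-invariant global extension. Two realizations of the type can be followed by one Morley sequence of this extension, so they have the same Lascar strong type over $A$. By the second result, global types that do not fork over $A$ are $A$-invariant. The third result now gives (1).

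In (2), $q$ has finitely many conjugates over $A$. If $\psi(x,z;m)\in q$ and $(m_i)_{i<\omega}$ is an $A$-indiscernible sequence of conjugates of $m$, then infinitely many of the $\psi(x,z;m_i)$ lie in a single conjugate of $q$. So $q$ does not divide over $A$. Being global, it does not fork over $A$, and hence it is $A$-invariant.
\end{proof}

\section{Test Case: Trivial Covers}\label{Sec_Test}

\begin{defn}[Covers]
A \emph{cover} $F(t)$ is a $\emptyset$-definable family of finite subsets of a sort of $\Mon^\eq$, of bounded size, indexed by a tuple $t$ of arbitrary sorts.
\end{defn}

The following statement is the inductive step. We prove it in Section \ref{Sec_General}.

\begin{thm}[Eliminating a variable]\label{Thm_Step}
Let $F(t,x)$ be a cover, where $x$ ranges over $X$, and let $\varphi(z;y)$ be a formula. There are a cover $F'(t,y)$ and a formula $\varphi'(z';y)$ with the following property. For all $t$, all $a\in X$, all $e\in F(t,a)$ and all finite nonempty $B$, there are $b\in B$ and $e'\in F'(t,b)$ such that $\varphi(e;B)=\varphi'(e';B)$.
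\end{thm}

\begin{cor}\label{Cor_Count}
Let $F(t,x)$ be a cover, where $x$ ranges over $X^n$, and let $\varphi(z;y)$ be a formula. There is $K$ such that, for all $t$ and all finite nonempty $B$,
\[
 |\{\varphi(e;B): a\in X^n,\ e\in F(t,a)\}|\le K|B|^n.
\]
\end{cor}

\begin{proof}
The case $n=0$ is clear. For $n>0$, apply Theorem \ref{Thm_Step} to the last coordinate of $x$, placing the other coordinates in $t$. For each of the $|B|$ choices of $b$, apply the induction hypothesis to $F'$ and $\varphi'$, with $(t,b)$ in place of $t$.
\end{proof}

Theorem \ref{Thm_Main} is the case $F(x)=\{x\}$.

To see what is involved, suppose that $F(t,x)=\{(t,x)\}$ and that $\varphi(t,x;y)$ is a boolean combination of formulas $\delta_i(x;t,y)$ whose nonempty instances are balls. This is the situation in a fully VC-minimal theory \cite{gl}. Let $v$ be the smallest ball containing $a$ among $X$ and the instances with parameters $(t,b)$, $b\in B$. Each of these instances contains $a$ exactly when it includes $v$, so $v$ determines $\varphi(t,a;B)$. Moreover $v$ is the value at some $(t,b)$ of one of finitely many definable functions. No nontrivial cover arises, and we recover the argument of \cite{adhms, gl}.

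In general $v$ is only algebraic over $(t,b)$, so the next step concerns a nontrivial cover. Each $b\in B$ picks out a subset of every fiber. As $x$ varies, the subsets picked out by $b_1$ and $b_2$ might change their relative position at a place determined by $b_1$ and $b_2$ together, but by neither alone. Such places would cost two parameters for one variable. We will show that they do not exist.

\section{General VC-Minimal Theories}\label{Sec_General}

\subsection{Sections of a Cover}

Until Section \ref{Sub_Step}, fix a cover $F(x)$, where $x$ ranges over $X$, with fibers of size at most $N$. A \emph{section} is a partial function $\sigma$ on $X$, definable with parameters, such that $\sigma(x)\in F(x)$. Let $\Eq(\sigma,\tau)$ be the set on which $\sigma$ and $\tau$ are both defined and equal. They \emph{agree at} a global type if it contains this set. For $A$ closed, the set of values at $a$ of $A$-definable sections is
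\[
 F_A(a):=F(a)\cap\dcl(Aa).
\]

\begin{thm}[Identity theorem]\label{Thm_Identity}
For $j=1,2$, let $A_j$ be closed, let $\sigma_j$ be an $A_j$-definable section, and suppose that $a\equiv_{A_j}a'$. If $\sigma_1$ and $\sigma_2$ agree at $a'$, then they agree at $a$.
\end{thm}

Note that $a$ and $a'$ need not have the same type over $A_1\cup A_2$. The proof has three ingredients. We reduce to the case where each $A_j$ is the algebraic closure of one point of $X$. We then show that a counterexample yields a certain coloring, and that no such coloring exists.

\begin{lem}[Descent of sections]\label{Lem_Descent}
Let $A$ and $C$ be closed. If $\tp(a/A)$ extends to a $C$-invariant global type $q$, then $|F_A(a)|\le|F_C(a)|$.
\end{lem}

\begin{proof}
Let $k=|F_A(a)|$. Choose uniformly definable sections $\sigma_{1,y},\dots,\sigma_{k,y}$ and $b\in A$ such that the values $\sigma_{l,b}(a)$ enumerate $F_A(a)$. Let $\theta(x;y)$ say that the $\sigma_{l,y}(x)$ are defined and distinct. We claim that $\theta(a;y)$ does not divide over $C$.

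Let $(a_i)_{i<\omega}$ be $C$-indiscernible with $a_0=a$. By Ramsey's theorem and compactness, it extends to a $C$-indiscernible sequence $(a_i,b_i,A_i)$ of conjugates of $(a,b,A)$ over $C$. By invariance, $q$ extends every $\tp(a_i/A_i)$, so there is $c$ with $c\equiv_{A_i}a_i$ for all $i$.

Suppose that $a_0\not\equiv_{A_2}a_2$ and $a_2\not\equiv_{A_0}a_0$. By indiscernibility, some $A_2$-ball has $a_0,a_1$ on one side and $a_2,c$ on the other. Likewise some $A_0$-ball has $a_1,a_2$ on one side and $a_0,c$ on the other. These two balls are neither nested nor disjoint, which is impossible. Hence $a_i\equiv_{A_j}a_j$, and so $\models\theta(a_i;b_j)$, either for all $i\le j$ or for all $i\ge j$. In both cases $\{\theta(a_i;y):i<\omega\}$ is consistent, proving the claim.

By Lemma \ref{Lem_Inv}(1), $\theta(a;y)$ belongs to a $C$-invariant global type $r(y)$. For each $l$ there is exactly one $e_l\in F(a)$ such that $r$ contains $\sigma_{l,y}(a)=e_l$. The $e_l$ are distinct, and they are fixed by all automorphisms fixing $Ca$.
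\end{proof}

\begin{lem}[One point suffices]\label{Lem_Point}
Let $A$ be closed, let $a\equiv_A a'$, and let $\sigma$ be an $A$-definable section defined at $a$. There is $c\in X$ such that $a\equiv_{\acl(c)}a'$ and some $\acl(c)$-definable section agrees with $\sigma$ at both $a$ and $a'$.
\end{lem}

\begin{proof}
Let $c$ realize $p_{a,A}$ over $M=\acl(Aaa')$, and put $C=\acl(c)$. For every finite tuple $b$ from $C$, Lemma \ref{Lem_Inv}(2) shows that $\tp(cb/M)$ extends to an $A$-invariant global type. Hence tuples from $M$ with the same type over $A$ have the same type over $AC$. In particular $a\equiv_{AC}a'$.

If $e\in F_C(a)$ and $e'\equiv_{Aa}e$, then $ae'\equiv_{AC}ae$, so $e'=e$. Thus $F_C(a)\subseteq F_A(a)$. On the other hand, the realized global type $x=c$ is $C$-invariant and extends $\tp(a/A)$. By Lemma \ref{Lem_Descent}, $F_C(a)=F_A(a)$. So some $C$-definable section agrees with $\sigma$ at $a$, and then also at $a'$, because $a\equiv_{AC}a'$.
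\end{proof}

\subsection{Sheets}

Any finite family of sections can be compared with a single system of disjoint sections, at a cost that does not depend on the size of the family.

\begin{lem}[Sheets]\label{Lem_Sheets}
For all $N$ and $K$ there is $K'$ with the following property. Let $\Sigma$ be a finite set of sections taking at most $N$ values at each point, such that $\Eq(\sigma,\tau)$ has complexity $\le K$ for all $\sigma,\tau\in\Sigma$. Then there are sections $s_1,\dots,s_N$, possibly empty, whose graphs partition the union of the graphs of $\Sigma$, such that every $\Eq(\sigma,s_l)$, $\sigma\in\Sigma$, has complexity $\le K'$.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write each domain $D_\sigma=\Eq(\sigma,\sigma)$ as a boolean combination of at most $K$ balls, and let $\Fr$ be the tree formed by all these balls and $X$. Let $V_\sigma$ be the set of vertices $v$ that satisfy the same boolean combination, with $v\subseteq u$ in place of $x\in u$. Then $D_\sigma$ is the union of the atoms of $V_\sigma$, and at most $K$ edges have exactly one endpoint in $V_\sigma$.

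Label each vertex $v\in\bigcup_\sigma V_\sigma$ by some $\sigma$ with $v\in V_\sigma$, and label the other vertices by $*$. Call an edge \emph{cut} if its endpoints have different labels, and choose the labeling with the fewest cut edges. At most $K$ cut edges lie inside any $V_\sigma$. Indeed, relabeling all of $V_\sigma$ by $\sigma$ removes these and creates at most $K$ new ones.

Define $s_1$ to equal $\tau$ on the atom of each vertex labeled $\tau$. Given $\sigma$, delete the edges leaving $V_\sigma$ and the cut edges inside it. At most $2K$ edges are deleted, and $V_\sigma$ is a union of at most $2K+1$ of the resulting components, each with a constant label. The atoms of a component form a boolean combination of the deleted edges. Hence $\Eq(\sigma,s_1)$ has complexity at most $K_1=2K+(2K+1)K$.

Now remove $\Eq(\sigma,s_1)$ from the domain of each $\sigma$. The new sections take at most $N-1$ values at each point, and their sets of agreement have complexity at most $K+K_1$. The induction hypothesis gives $s_2,\dots,s_N$.
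\end{proof}

\subsection{A Coloring Lemma}\label{Sub_Color}

Let $w$ be a ball and let $c_1,c_2\in X$ satisfy
\begin{equation}\label{Eq_w}
 w\in\acl(c_1c_2),\qquad w\notin\acl(c_1),\qquad w\notin\acl(c_2).
\end{equation}
Let $\overline w$ enumerate $\acl(w)$, starting with $w$, and let $\Omega$ be the set of realizations of $\tp(\overline w)$. Two members of $\Omega$ are \emph{equivalent} if they enumerate the same set. For $\alpha\in\Omega$ and $j=1,2$, define the locus
\[
 E_j(\alpha):=\{c\in X:\alpha c\equiv\overline w c_j\}.
\]
A coloring $\Omega=\Omega_1\sqcup\Omega_2$ is \emph{$K$-thin at $c\in X$} if, for both $j$, the set $\{\alpha\in\Omega_j:c\in E_j(\alpha)\}$ meets at most $K$ equivalence classes.

\begin{lem}[No thin coloring]\label{Lem_Color}
There is no $K<\omega$ for which some coloring is $K$-thin at every point of $X$.
\end{lem}

\begin{proof}
Fix such a coloring. Write $j'=3-j$. A \emph{$j$-line} is a nonconstant indiscernible sequence $(\alpha_i)_{i<\omega}$ in $\Omega$ such that the loci $E_j(\alpha_i)$ have a common point. Its members are pairwise inequivalent, since $\alpha_1\subseteq\acl(\alpha_0)$ would force $\alpha_1=\alpha_2$. So all but at most $K$ of them lie in $\Omega_{j'}$. Moreover, the loci $E_{j'}(\alpha_i)$ are pairwise disjoint. Otherwise any two would meet, and by Lemma \ref{Lem_Generic}(2) any finitely many would have a common point, contradicting thinness.

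\medskip\noindent
\emph{Claim.} If $(\alpha_i)$ is a $j$-line and $\alpha\in\Omega$, then $E_{j'}(\alpha)$ does not meet every $E_{j'}(\alpha_i)$.

\medskip
Suppose it does. Meeting is a type-definable condition on the parameters, so we may assume that the line is indiscernible over $\alpha$. If $E_{j'}(\alpha_0)\not\subseteq E_{j'}(\alpha)$, then a ball listed in $\alpha$ separates two points of $E_{j'}(\alpha_0)$. By indiscernibility it also separates two points of $E_{j'}(\alpha_1)$. These two loci then meet, by Lemma \ref{Lem_Generic}(3), which is false. So $E_{j'}(\alpha)$ includes every $E_{j'}(\alpha_i)$.

Automorphisms preserve $j$-lines and act transitively on $\Omega$. Hence for \emph{every} $\alpha\in\Omega$ there are infinitely many inequivalent $\alpha'\in\Omega_{j'}$ with $E_{j'}(\alpha')\subseteq E_{j'}(\alpha)$. Iterating, we find $K+1$ inequivalent members of $\Omega_{j'}$ with nested loci. This contradicts thinness and proves the claim.

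\medskip
Next, for each $k$, we construct $c^i$, $d^l$ and $\alpha^{il}$, for $0\le i,l\le k$, such that:
\begin{itemize}
\item $(c^i,d^l,\alpha^{il})\equiv(c_1,c_2,\overline w)$ for all $i,l$;
\item the first entries of $\alpha^{10},\dots,\alpha^{k0}$ are distinct;
\item the first entries of $\alpha^{01},\dots,\alpha^{0k}$ are distinct.
\end{itemize}
Put $d^0=c_2$. Since $w\notin\acl(c_2)$, there are conjugates $(c^i,\alpha^{i0})$, $0\le i\le k$, of $(c_1,\overline w)$ over $d^0$ with distinct first entries $w^i$ of $\alpha^{i0}$. By Lemma \ref{Lem_Generic}(2), after renumbering, $p=p_{d^0,\acl(c^0)}$ extends every $\tp(d^0/\acl(c^i))$.

Let $q(x,z)$ be a global type extending $p(x)$ and $\tp(d^0w^0/\acl(c^0))$. By \eqref{Eq_w} and Lemma \ref{Lem_Inv}(2), $q$ is $\acl(c^0)$-invariant. As $w^0\notin\acl(c^0)$, it contains no formula $z=m$. For $l=1,\dots,k$ in turn, realize $q$ over all earlier choices. This gives $d^l$ and a new first entry, which we extend to $\alpha^{0l}$. Since $d^l\equiv_{c^i}d^0$ for every $i$, we can also choose the remaining $\alpha^{il}$.

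By compactness there is such an array indexed by $\omega\times\omega$. Extract an indiscernible sequence first from the rows $i\ge1$ and then from the columns $l\ge1$. We may thus assume that all the sequences $(\alpha^{il})_{l\ge1}$ and $(\alpha^{il})_{i\ge1}$ are indiscernible. Then $(\alpha^{0l})_{l\ge1}$ is a $1$-line and $(\alpha^{i0})_{i\ge1}$ is a $2$-line.

If a row $(\alpha^{il})_{l\ge1}$ were constant, with value $\alpha$, then $E_2(\alpha)$ would meet each $E_2(\alpha^{0l})$, $l\ge 1$, in $d^l$, contrary to the claim. So every row is a $1$-line. Symmetrically, every column is a $2$-line. In the block $1\le i,l\le k$, each row therefore has at most $K$ entries in $\Omega_1$, and each column has at most $K$ entries in $\Omega_2$. This gives $k^2\le2Kk$, which fails for $k>2K$.
\end{proof}

\subsection{Proof of the Identity Theorem}

\begin{proof}[Proof of Theorem \ref{Thm_Identity}]
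Suppose that $\sigma_1$ and $\sigma_2$ agree at $a'$ but not at $a$. Both are defined at $a$. By Lemma \ref{Lem_Point}, we may assume that $A_j=\acl(c_j)$ with $c_j\in X$.

Apply Lemma \ref{Lem_Boundary} to $W=\Eq(\sigma_1,\sigma_2)$. We get a ball $w\in\acl(c_1c_2)$ separating $a$ from $a'$, and completions $p,p'$ of $\nu_w$ such that $W$ belongs to $p'$ but not to $p$. Since $a\equiv_{A_j}a'$, we have $w\notin A_j$, so \eqref{Eq_w} holds. By Lemma \ref{Lem_Generic}(3), $p$ and $p'$ extend both types $\tp(a/A_j)$. In particular, both sections are defined at $p$ and at $p'$.

Use the notation of Section \ref{Sub_Color}. For an automorphism $g$ and $\alpha=g\overline w$, put $p_\alpha=gp$ and $p'_\alpha=gp'$. This is well defined because $p$ and $p'$ are $\acl(w)$-invariant. As $\sigma_j$ is definable over $\acl(c_j)$, there is a $\emptyset$-definable family $\Sigma(c)$, $c\in X$, of sets of at most $M<\omega$ sections, with $\sigma_j\in\Sigma(c_j)$. The sets of agreement of all these sections have bounded complexity. Let $K'$ be the corresponding constant from Lemma \ref{Lem_Sheets}.

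\medskip\noindent
\emph{Claim.} If $c\in E_1(\alpha)$ and $d\in E_2(\alpha)$, then there are $\sigma\in\Sigma(c)$ and $\tau\in\Sigma(d)$ that agree at $p'_\alpha$ but not at $p_\alpha$.

\medskip
We may assume that $\alpha=\overline w$. Take $g$ fixing $\overline w$ with $gc_1=c$, and put $\sigma=g\sigma_1\in\Sigma(c)$. The global type of $(x,\sigma_1(x))$, for $x$ realizing $p$, is $\acl(w)$-invariant by Lemma \ref{Lem_Inv}(2). So $\sigma$ agrees with $\sigma_1$ at $p$, and likewise at $p'$. In the same way we find $\tau\in\Sigma(d)$ agreeing with $\sigma_2$ at $p$ and $p'$. This proves the claim.

\medskip
Let $X_0\subseteq X$ be finite, and apply Lemma \ref{Lem_Sheets} to $\bigcup_{c\in X_0}\Sigma(c)$, obtaining $s_1,\dots,s_N$. Call $\alpha$ \emph{singular for $c\in X_0$} if $\Eq(\sigma,s_l)$ separates $p_\alpha$ from $p'_\alpha$ for some $\sigma\in\Sigma(c)$ and some $l$. In that case one of the at most $K'$ balls defining this set separates the two types, and $\alpha$ enumerates the algebraic closure of that ball. So the $\alpha$ singular for a given $c$ lie in at most $MNK'$ equivalence classes.

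Let $c\in X_0\cap E_1(\alpha)$ and $d\in X_0\cap E_2(\alpha)$, and take $\sigma,\tau$ as in the claim. At $p'_\alpha$ they both agree with some $s_l$. They cannot both agree with $s_l$ at $p_\alpha$, so $\alpha$ is singular for $c$ or for $d$. It follows that, for each $\alpha$, there is $j$ such that $\alpha$ is singular for every point of $X_0\cap E_j(\alpha)$. Give $\alpha$ such a color $j$.

This coloring is $MNK'$-thin at every point of $X_0$. Thinness at a point is a closed condition in the compact space $\{1,2\}^\Omega$. Since $X_0$ was arbitrary, some coloring is $MNK'$-thin at every point of $X$, contradicting Lemma \ref{Lem_Color}.
\end{proof}

\begin{cor}[Several sections]\label{Cor_Several}
For $1\le j\le r$, let $A_j$ be closed, let $\sigma_j$ be an $A_j$-definable section defined at $a$, and suppose that $a\equiv_{A_j}a'$. Then
\[
 (a,\sigma_1(a),\dots,\sigma_r(a))\equiv(a',\sigma_1(a'),\dots,\sigma_r(a')).
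\]
\end{cor}

\begin{proof}
By Lemma \ref{Lem_Generic}(2), we may assume that $p_{a,A_1}$ extends every $\tp(a/A_j)$. Let $a''$ realize it over $A=\acl(A_1\cup\dots\cup A_r)$. Lemma \ref{Lem_Descent} gives $F_A(a'')=F_{A_1}(a'')$. So each $\sigma_j$ agrees at $a''$ with an $A_1$-definable section $\tau_j$. By Theorem \ref{Thm_Identity}, $\sigma_j$ and $\tau_j$ also agree at $a$ and at $a'$. Now use $a\equiv_{A_1}a'$.
\end{proof}

\subsection{Eliminating a Variable}\label{Sub_Step}

\begin{proof}[Proof of Theorem \ref{Thm_Step}]
Let $N\ge1$ bound the fibers of $F(t,x)$, and put $r=2N$. Below, $J$ denotes a nonempty set of at most $r$ parameters for $y$. Let
\[
 \Tr_{t,a}(J):=\{\varphi(e;J):e\in F(t,a)\},
\]
a family of at most $N$ subsets of $J$.

\medskip\noindent
\emph{Step 1: finitely many balls for each parameter.}
Name $t$, and consider the cover whose fiber at $x$ consists of the codes of subsets of $F(t,x)$. Each $b$ defines a section of it, sending $x$ to $\{e\in F(t,x):\ \models\varphi(e;b)\}$. By Corollary \ref{Cor_Several}, if $a\equiv_{\acl(tb)}a'$ for every $b\in J$, then $\Tr_{t,a}(J)=\Tr_{t,a'}(J)$.

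The hypothesis says that $a$ and $a'$ lie in the same balls of each $\acl(tb)$, and this is a partial type in $t$, $a$, $a'$ and the elements of $J$. By compactness, there is a single $\emptyset$-definable family $\beta(t,y)$ of finite sets of balls, of bounded size and containing $X$, with the following property:
\begin{equation}\label{Eq_Beta}
\begin{gathered}
 \text{if no ball in }\textstyle\bigcup_{b\in J}\beta(t,b)\text{ separates $a$ from $a'$,}\\
 \text{then }\Tr_{t,a}(J)=\Tr_{t,a'}(J).
\end{gathered}
\end{equation}
Let $\mathcal B$ be the definable family of all balls occurring in $\beta$, and put $L=r\cdot\max|\beta(t,y)|$.

\medskip\noindent
\emph{Step 2: the generic patterns of a ball.}
A ball may be a finite union of proper subballs, so we must find room for a sufficiently generic point. Call $v\in\mathcal B$ \emph{packed} if it is a union of at most $L$ proper subballs from $\mathcal B$. Its \emph{pieces} are then the at most $L$ parts of the coarsest partition given by Lemma \ref{Lem_Part}(1). A \emph{descent} from $v$ is a sequence $v=v_0\supsetneq\dots\supsetneq v_m$, each term after the first a piece of the previous one, which stops when $v_m$ is not packed or $m=L+1$. There are at most $L^{L+1}$ descents from $v$, and their last terms partition $v$.

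Fix $t$, $v\in\mathcal B$, and a descent from $v$ with last term $v^*$. Let $G$ be the set of all $b$ such that no $u\in\beta(t,b)$ satisfies $v^*\subseteq u\subsetneq v$. For $J\subseteq G$, put
\[
 D_J:=v\setminus\bigcup\{u\in\beta(t,b):b\in J,\ u\subsetneq v\}.
\]
At most $L$ balls are removed, and none of them includes $v^*$. If $v^*$ is not packed, they do not cover $v^*$. If $m=L+1$, each of them meets at most one of the $L+1$ nonempty sets $v_i\setminus v_{i+1}$. In both cases $D_J\ne\emptyset$.

For $b\in J$, a ball in $\beta(t,b)$ contains a point of $D_J$ exactly when it includes $v$. By \eqref{Eq_Beta}, the family $\Tr(J):=\Tr_{t,a}(J)$ does not depend on the choice of $a\in D_J$. If $J'\subseteq J$, then $D_J\subseteq D_{J'}$, so $\Tr(J')$ consists of the traces on $J'$ of the members of $\Tr(J)$.

\medskip\noindent
\emph{Step 3: separating the patterns.}
For nonempty $B\subseteq G$, call $S\subseteq B$ \emph{admissible on $B$} if $S\cap J\in\Tr(J)$ for all $J\subseteq B$ with $|J|\le N$.

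If $G\neq\emptyset$, choose $J_0\subseteq G$ maximizing $|\Tr(J_0)|$. At most $N$ points are needed to distinguish $N$ sets, so we may take $|J_0|\le N$. By maximality, for $|J|\le N$ each $\eta\in\Tr(J_0)$ has a unique extension in $\Tr(J_0\cup J)$. These extensions are compatible, so they are the traces of a single set $S_\eta\subseteq G$. Thus
\[
 \Tr(J)=\{S_\eta\cap J:\eta\in\Tr(J_0)\}\qquad\text{whenever }|J|\le N.
\]
Any set admissible on $B$ equals some $S_\eta\cap B$. Otherwise, choosing one point of disagreement for each $\eta$ would give a set $J$ violating admissibility. In particular, the sets admissible on $G$ are exactly the $S_\eta$, and there are at most $N$ of them.

The sets $S_\eta$ are instances of one formula, whose parameters are $t$, $v$, $v^*$, a listing of $J_0$, and a code for $\eta$. Let $\varphi'(z';y)$ be this formula, rewritten with canonical parameters $z'$. Let $F'(t,b)$ consist of the parameters of those instances that are admissible on $G$, for some $v\in\beta(t,b)$ and some descent from $v$ with $G\ne\emptyset$. This condition is first-order and $|F'(t,b)|$ is bounded, so $F'$ is a cover.

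\medskip\noindent
\emph{Step 4: verification.}
Let $t$, $a$, $e$ and $B$ be as in the theorem. Let $v$ be the smallest ball containing $a$ in $\bigcup_{b\in B}\beta(t,b)$, say $v\in\beta(t,b)$. Take the descent from $v$ whose last term contains $a$. By the minimality of $v$, we have $B\subseteq G$ and $a\in D_J$ for all $J\subseteq B$. Hence $\varphi(e;B)$ is admissible on $B$. By Step 3, it equals $\varphi'(e';B)$ for some $e'\in F'(t,b)$.
\end{proof}

This completes the proof of Corollary \ref{Cor_Count} and of Theorem \ref{Thm_Main}.

\subsection{Dp-rank}

It remains to compare dp-rank with algebraic independence. The connection between dp-rank and products of infinite sets appears, for dp-minimal theories, in work of Simon \cite{s}. In our setting it follows from Lemma \ref{Lem_Generic}, without assuming that $\acl$ satisfies exchange.

\begin{lem}[Boxes]\label{Lem_Box}
Let $a=(a_1,\dots,a_n)\in X^n$, and suppose that no $a_i$ is algebraic over $A$ together with the other coordinates. Then there are infinite sets $S_i\subseteq X$ such that every point of $S_1\times\dots\times S_n$ realizes $\tp(a/A)$.
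\end{lem}

\begin{proof}
By compactness it suffices to find sets of any given finite size $k$. We use induction on $n$, the case $n=0$ being trivial. Working over $Aa_1$, choose $S_2,\dots,S_n$ of size $k$ such that $(a_1,d)\equiv_A a$ for all $d\in S_2\times\dots\times S_n$. The finitely many loci $[a_1]_{\acl(Ad)}$ all contain $a_1$. By Lemma \ref{Lem_Generic}(2), one of the types $p_{a_1,\acl(Ad)}$ extends all the corresponding types. It is not realized in $\Mon$, because it is $\acl(Ad)$-invariant and $a_1\notin\acl(Ad)$. So the loci have infinitely many common points, and any $k$ of these serve as $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_dp}]
Name the parameters of $\pi$. Given $a\models\pi$, choose a minimal subtuple $a_I$ with $a\in\acl(a_I)$. By minimality, Lemma \ref{Lem_Box} applies to $a_I$. Each point of the resulting box extends to a realization of $\pi$. So the formulas $x_i=y$, for $i\in I$, witness that $\pi$ has dp-rank at least $|I|$. Hence $|I|\le d$, and $a\in F(a_I)$ for some cover $F$ indexed by $X^{|I|}$. By compactness, finitely many such covers contain all realizations of $\pi$ in their fibers. Apply Corollary \ref{Cor_Count} to each of them.
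\end{proof}

\subsection{Conclusion}\label{Sub_Conclusion}

In Theorem \ref{Thm_Main}, VC-minimality cannot be weakened to dp-minimality. The example is a standard one from the theory of sparse graphs.

\begin{prop}\label{Prop_Example}
There are a dp-minimal theory and a formula $\varphi(x;y)$, with $|x|=1$, for which $|S_\varphi(B)|/|B|$ is unbounded.
\end{prop}

\begin{proof}
For $k\ge3$, take a finite $k$-regular graph of girth at least $k$, with vertex set $B_k$, and subdivide each edge once. Let $H$ be the disjoint union of the resulting graphs. For each $r$, only finitely many components of $H$ have a cycle of length at most $3r$. So $H$ does not contain arbitrarily large complete graphs with their edges replaced by paths of length at most $r$; that is, $H$ is superflat. Superflat graphs are monadically stable \cite{pz, aa}, and monadically NIP theories are dp-minimal \cite{bl}. If $\varphi$ is adjacency, the $k|B_k|/2$ subdividing vertices of the $k$th graph have distinct $\varphi$-types over $B_k$.
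\end{proof}

Thus Question \ref{Q_dp} has a negative answer in general if VC-codensity is understood as in Definition \ref{Defn_Den}. This does not settle the usual version, with an infimum of exponents, since in sparse examples of this kind the number of types is $O(|B|^{1+\varepsilon})$ for every $\varepsilon>0$ \cite{pst}. Whether dp-rank $\le d$ always gives $O(|B|^{d+\varepsilon})$ types remains open here, even for dp-minimal theories. Our argument uses the nesting of balls throughout and does not decide it.

\end{document}
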